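\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand\tr{\mathrm{tr}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\cA{\mathcal{A}}
\newcommand\cU{\mathcal{U}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Identities of matrices beyond the standard identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least degree $\nu(n)$ of a polynomial identity of $n\times n$ matrices, in characteristic zero, that is not a consequence of the standard identity of Amitsur and Levitzki. The identities of algebraicity give the quadratic bound $\nu(n)\le n(n+3)/2$, which is exact for $n=2$ and $n=3$. We prove that $\nu(n)\le 4n-3$ for every $n\geq 2$, so that the true order of growth of $\nu(n)$ is linear.

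The identity responsible is explicit and generalizes the Wagner--Hall identity. It also shows that for no $n\ge4$ do the standard identity and the identities of algebraicity generate all identities of $n\times n$ matrices.
\end{abstract}

\maketitle

\section{Historical background and motivation}
\label{sec:1}

This paper concerns the degree at which the Amitsur--Levitzki theorem stops accounting for all polynomial identities of $n\times n$ matrices. We show that this happens at a degree linear in $n$, and we write down an identity that witnesses it. This first section reviews what is known. Our results are stated in section \ref{sec:3}; the principal ones are Theorem \ref{thm:new} and Corollary \ref{cor:linear}.

Throughout, $F$ is a field of characteristic zero and $n\ge2$. A polynomial in non-commuting variables is an \emph{identity} of $M_n(F)$ if it vanishes whenever matrices are substituted for the variables. A polynomial \emph{follows from}, or is a \emph{consequence} of, a set of polynomials if it lies in the ideal generated by all $g(v_1,v_2,\dots)$, where $g$ is in the set and the $v_i$ are polynomials without constant term.\footnote{The polynomials \eqref{eq:standard} with $k$ even, \eqref{eq:alg1} and \eqref{eq:alg2} are unchanged when scalars are added to their variables. Allowing constant terms would therefore make no difference to our results.} The standard polynomial is
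\begin{equation}
\label{eq:standard}
s_k(x_1,\dots,x_k):=\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(k)}.
\end{equation}

Two classical results describe the identities of lowest degree.

\begin{thm}[Amitsur--Levitzki \cite{AmLe}]
The polynomial $s_{2n}$ is an identity of $M_n(F)$, and every identity of degree at most $2n$ follows from it.
\end{thm}

\begin{thm}[Leron \cite{Le}]
\label{thm:leron}
For $n\ge3$, every identity of $M_n(F)$ of degree $2n+1$ follows from $s_{2n}$.
\end{thm}

A generating set for all the identities of $M_n(F)$ is known only for $n=2$. To find one for larger $n$ is a long-standing problem, surveyed in \cite{BeDeDrKo} and \cite[Sec.~2]{Dr2}. The first step beyond the theorems above is to locate the next generator, that is, to find
$$
\nu(n):=\min\{\deg f:\ f \text{ is an identity of } M_n(F) \text{ not following from } s_{2n}\}.
$$

For $n=2$ the next generator is the Wagner--Hall identity $[[x_1,x_2]^2,x_3]$, which together with $s_4$ generates everything \cite{Dr1}. Thus $\nu(2)=5$. For general $n$ the Cayley--Hamilton theorem supplies the two \emph{identities of algebraicity},
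\begin{gather}
\label{eq:alg1}
s_n([x,y],[x^2,y],\dots,[x^n,y]),\\
\label{eq:alg2}
\sum_{\sigma}\sgn(\sigma)\,x^{\sigma(0)}y_1x^{\sigma(1)}\cdots y_nx^{\sigma(n)},
\end{gather}
where $\sigma$ permutes $\{0,1,\dots,n\}$. Both have degree $n(n+3)/2$.

\begin{thm}[Drensky--Kasparian \cite{DrKa1,DrKa2}]
\label{thm:dk}
For $n\ge3$, the identity \eqref{eq:alg2} does not follow from $s_{2n}$ and \eqref{eq:alg1}. On the other hand, every identity of $M_3(F)$ of degree $8$ follows from $s_6$.
\end{thm}

Hence $\nu(3)=9$, and for $n\ge3$,
\begin{equation}
\label{eq:known}
2n+2\le\nu(n)\le \frac{n(n+3)}{2}.
\end{equation}
Benanti, Demmel, Drensky and Koev \cite{BeDeDrKo} raised the lower bound to $2n+3$ for $n=4,5$ with the help of a computer. For $n=3$, further identities of degree $9$ were found by Okhitin (see \cite[Sec.~2]{Dr2}) and by Domokos \cite{Do}. To our knowledge the upper bound in \eqref{eq:known} has not been improved for any $n$, and it is attained in both cases where $\nu(n)$ is known.

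These two cases turn out to be misleading. We will see that the values $5$ and $9$ belong also to the sequence $4n-3$, and that a new identity is present in degree $4n-3$ for every $n$.

\section{Anticommuting variables and a double sum}
\label{sec:2}

\subsection{}
Our identity is built from the polynomial
\begin{equation}
\label{eq:D}
D_n(x,y,z):=\sum_{i,j=0}^{n-1}\Big(x^i\,z\,y^j\,x^{n-1-i}\,y^{n-1-j}\;-\;x^i\,y^j\,x^{n-1-i}\,z\,y^{n-1-j}\Big).
\end{equation}
The first half of \eqref{eq:D} is the double sum that appears in the usual proof of the Nagata--Higman theorem (see \cite{DrFo}).

\begin{dfn}
For $\sigma,\tau\in\mathfrak S_{2n-2}$, go through each monomial of $D_n(a^2,b^2,z)$ from left to right, and replace the $k$-th letter $a$ by $a_{\sigma(k)}$ and the $k$-th letter $b$ by $b_{\tau(k)}$. We define
$$
H_n(a_1,\dots,a_{2n-2};\,b_1,\dots,b_{2n-2};\,z)
$$
to be the sum of the resulting polynomials over all $\sigma$ and $\tau$, with the signs $\sgn(\sigma)\sgn(\tau)$.
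\end{dfn}

The polynomial $H_n$ is multilinear of degree $4n-3$. For instance $D_2=[z,\,xy+yx]$, and so
$$
H_2=\big[z,\ [a_1,a_2][b_1,b_2]+[b_1,b_2][a_1,a_2]\big],
$$
which is a multilinear form of the Wagner--Hall identity.

\subsection{}
Alternating sums are conveniently handled with anticommuting variables, as in Rosset's proof of the Amitsur--Levitzki theorem \cite{Ro} (see also \cite{Pr,BrPrSp}). Let $E=E_0\oplus E_1$ be the Grassmann algebra over $F$ on countably many generators. Take distinct generators $\alpha_k,\beta_k$, and let them commute with the variables $a_k,b_k,z$. In \eqref{eq:grass} below the generators occur in adjacent pairs, and a product of two generators is central. Therefore
\begin{equation}
\label{eq:grass}
D_n\Big(\big({\textstyle\sum_k}\alpha_ka_k\big)^2,\big({\textstyle\sum_k}\beta_kb_k\big)^2,z\Big)=\alpha_1\cdots\alpha_{2n-2}\,\beta_1\cdots\beta_{2n-2}\;H_n .
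\end{equation}

\section{A statement of main results}
\label{sec:3}

\subsection{}
We prove the following two theorems for every $n\ge2$.

\begin{thm}
\label{thm:identity}
The polynomial $H_n$ is an identity of $M_n(F)$.
\end{thm}

\begin{thm}
\label{thm:new}
The polynomial $H_n$ does not follow from $s_{2n}$.
\end{thm}

Together with Theorem \ref{thm:leron}, they determine the order of growth of $\nu(n)$.

\begin{cor}
\label{cor:linear}
For all $n\ge3$,
$$
2n+2\le\nu(n)\le 4n-3.
$$
\end{cor}

Theorem \ref{thm:dk} refuted a conjecture of Razmyslov that $s_{2n}$ and \eqref{eq:alg1} generate all identities of $M_n(F)$. Okhitin showed that for $n=3$ it is not enough to use \eqref{eq:alg2} instead; see \cite[Sec.~2]{Dr2}. We obtain the same conclusion for all larger $n$.

\begin{cor}
For every $n\ge4$, the identities of $M_n(F)$ do not all follow from $s_{2n}$, \eqref{eq:alg1} and \eqref{eq:alg2}.
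\end{cor}

\begin{proof}
We have $n(n+3)/2-(4n-3)=(n-2)(n-3)/2>0$. A homogeneous consequence of degree $4n-3$ of these three polynomials is therefore a consequence of $s_{2n}$ alone, and $H_n$ is not.
\end{proof}

\textbf{Remark:} The bound $4n-3$ is exact for $n=2$ and $n=3$. We do not determine $\nu(n)$ exactly for $n\ge4$, and we do not improve the known lower bounds. For example, we now have $11\le\nu(4)\le13$ and $13\le\nu(5)\le17$. It would be interesting to know whether $\nu(n)=4n-3$ for all $n$.

\subsection{}
Theorem \ref{thm:identity} is a short computation, carried out in section \ref{sec:4}. The work lies in Theorem \ref{thm:new}, for which we construct a linear functional that vanishes on the consequences of $s_{2n}$ and not on $H_n$.

We first specialize $H_n$ to a free superalgebra on three odd generators, a use of Grassmann envelopes familiar from the work of Kemer \cite{Ke}. One generator will account for all but four letters of each word. In section \ref{sec:5} we place the consequences of $s_{2n}$ inside an ideal with a manageable set of generators. The functional is then encoded by commutative polynomials whose exponents record the lengths of the four runs of the dominant letter, in the manner of Formanek \cite{Fo}. These polynomials are constructed in section \ref{sec:6}, the functional is studied in section \ref{sec:7}, and the proof is completed in section \ref{sec:8}.

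\section{A proof of Theorem \ref{thm:identity}}
\label{sec:4}

\begin{lem}
\label{lem:CH}
Let $C$ be a commutative $F$-algebra, and let $x\in M_n(C)$ satisfy $\tr(x^k)=0$ for all $k\ge1$. Then for every $v\in M_n(C)$,
$$
\sum_{i=0}^{n-1}x^i\,v\,x^{n-1-i}=\sum_{i=0}^{n-1}\tr(vx^i)\,x^{n-1-i}.
$$
\end{lem}

\begin{proof}
Over $C[\varepsilon]/(\varepsilon^2)$ we have $\tr\big((x+\varepsilon v)^k\big)=k\varepsilon\,\tr(vx^{k-1})$. The product of any two of these traces is zero. By Newton's formulas, the characteristic polynomial of $x+\varepsilon v$ is thus
$$
T^n-\varepsilon\sum_{k=1}^n\tr(vx^{k-1})\,T^{n-k}.
$$
Apply the Cayley--Hamilton theorem and compare coefficients of $\varepsilon$.
\end{proof}

Now let $a_k,b_k,z\in M_n(F)$, and put $\theta=\sum\alpha_ka_k$ and $\eta=\sum\beta_kb_k$. Matrices $A,B$ with entries in $E_1$ satisfy $\tr(AB)=-\tr(BA)$, so $\tr(\theta^{2k})=\tr(\eta^{2k})=0$ for $k\ge1$. Lemma \ref{lem:CH} therefore applies to both $x=\theta^2$ and $y=\eta^2$, with $C=E_0$.

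In the first half of \eqref{eq:D} we sum over $i$, using the lemma for $x$ with $v=zy^j$. This gives
$$
\sum_{i,j}\tr(zy^jx^i)\,x^{n-1-i}y^{n-1-j}.
$$
In the second half we sum over $j$, using the lemma for $y$ with $v=x^{n-1-i}z$. This gives
$$
\sum_{i,j}\tr(x^{n-1-i}zy^j)\,x^{i}y^{n-1-j}.
$$
The two expressions agree after $i$ is replaced by $n-1-i$. Hence $D_n(\theta^2,\eta^2,z)=0$, and Theorem \ref{thm:identity} follows from \eqref{eq:grass}. \qed

\section{An ideal containing the consequences of the standard identity}
\label{sec:5}

\subsection{}
From now on $\theta,w,\zeta$ are free variables. Let $A=F\langle\theta,w,\zeta\rangle$ be the free unital algebra, with a word called even or odd according to its length. Let $\cA=E\otimes A$, with the sign rule
$$
ae=(-1)^{|a||e|}ea\qquad (a\in A,\ e\in E\text{ homogeneous}),
$$
where $|\cdot|$ denotes parity. The parity of $ea$ is $|e|+|a|$. Elements of $E_0$ are central in $\cA$, and elements of $E_1$ commute with all even elements of $\cA$. We write $\cA_+$ for the $E$-span of the non-empty words.

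A \emph{block} is a non-empty word whose first and last letters both lie in $\{w,\zeta\}$. In particular $w$ and $\zeta$ are blocks. Let $\cU$ be the $E$-span of the blocks, and note that $\cU\cA\,\cU\subseteq\cU$.

\begin{dfn}
Let $J_0$ be the $F$-span of the powers
$$
(\theta+U)^\ell,\qquad U\in\cU,
$$
in which either $\ell\ge2n+1$, or $\ell=2n$ and $U$ is odd. Let $J$ be the two-sided ideal of $\cA$ generated by $J_0$.
\end{dfn}

When $\ell\ge2n+1$ we do not require $U$ to be homogeneous. The purpose of this section is to prove the following.

\begin{prop}
\label{prop:ideal}
For every odd element $\Theta\in\cA_+$ we have $\Theta^{2n}\in J$.
\end{prop}

\subsection{}
We need two lemmas. In both, $X=\theta+U$ with $U\in\cU$.

\begin{lem}
\label{lem:span}
The space $\cA_+$ is spanned over $F$ by the elements $X^aVX^b$, with $V\in\cU$ homogeneous and $a,b\ge0$, together with the elements $eX^a$, with $e\in E$ homogeneous and $a\ge1$.
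\end{lem}

\begin{proof}
This is clear when $X=\theta$. In general, $X^aVX^b-\theta^aV\theta^b$ is a sum of terms $\theta^{a'}V'\theta^{b'}$ with $V'\in\cU$ and $a'+b'<a+b$. By induction on $a+b$, the span contains every $\theta^aV\theta^b$. Since $eX^a-e\theta^a$ is a sum of elements of this last kind, the span contains $e\theta^a$ too.
\end{proof}

For $v\in\cA$ put
$$
L_\ell(v):=\sum_{i=0}^{\ell-1}X^i\,v\,X^{\ell-1-i}.
$$

\begin{lem}
\label{lem:linear}
Let $v\in\cA_+$. Then $L_{2n+1}(v)\in J$. If $X$ and $v$ are both odd, then also $L_{2n}(v)\in J$.
\end{lem}

\begin{proof}
Suppose first that $v\in\cU$. Then $L_\ell(v)$ is the coefficient of $c$ in $(X+cv)^\ell$, where $c\in F$. Both claims follow in this case from the definition of $J$.

For the first claim in general, write $L=L_{2n+1}$. We have $L(X^avX^b)=X^aL(v)X^b$, so by Lemma \ref{lem:span} it remains to treat $v=eX$. If $e$ is even, then $L(eX)=(2n+1)eX^{2n+1}\in J$. If $e$ is odd, then $eX+Xe=eU+Ue$ lies in $\cU$, and
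$$
L(eX+Xe)=2L(eX)-eX^{2n+1}+X^{2n+1}e.
$$
So again $L(eX)\in J$.

Now let $X$ be odd. The spanning elements of Lemma \ref{lem:span} are then homogeneous, and it suffices to treat the odd ones. For $v'\in\cA_+$ the elements
$$
L_{2n}(v'X)=L(v')-X^{2n}v',\qquad L_{2n}(Xv')=L(v')-v'X^{2n}
$$
lie in $J$ by the first claim. The only odd spanning elements not covered by this are those in $\cU$, which we have dealt with, and $eX$ with $e$ even. For the latter, $L_{2n}(eX)=2n\,eX^{2n}\in J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ideal}]
For odd $v\in\cA_+$, let $\partial_v$ be the $E$-linear derivation of $\cA$ that sends $\theta$ to $v$ and sends $w,\zeta$ to $0$. It preserves parity and maps $\cA_+$ into itself. Since $\partial_v(X^\ell)=L_\ell(\partial_vX)$, Lemma \ref{lem:linear} shows that $\partial_vJ\subseteq J$.

Write $S(v_1,\dots,v_{2n})=\sum_{\pi\in\mathfrak S_{2n}}v_{\pi(1)}\cdots v_{\pi(2n)}$. We claim that
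$$
S(v_1,\dots,v_k,\theta,\dots,\theta)\in J
$$
for all odd $v_1,\dots,v_k\in\cA_+$. For $k=0$ this says that $\theta^{2n}\in J$. For the inductive step, apply $\partial_{v_k}$ to $S(v_1,\dots,v_{k-1},\theta,\dots,\theta)$. The result lies in $J$. It equals $(2n-k+1)\,S(v_1,\dots,v_k,\theta,\dots,\theta)$ plus terms in which some $v_i$ with $i<k$ has been replaced by $\partial_{v_k}v_i$, and those terms lie in $J$ by the inductive hypothesis. This proves the claim. Now take $k=2n$ and every $v_i$ equal to $\Theta$.
\end{proof}

\section{Three polynomials in four variables}
\label{sec:6}

For the rest of the paper we put $N:=n-2$. For a polynomial $P$ in commuting variables $t_1,t_2,t_3,t_4$, let $P^{[i]}(u)$ denote the result of setting $t_i=u$ and the other three variables equal to $1$. We write $\mathbf 1=(1,1,1,1)$.

\begin{dfn}
A polynomial in $t_1,\dots,t_4$ is \emph{$d$-bounded} if it has degree at most $N+1$ in each variable, and has degree at most $d$ in $t$ whenever two of the variables are set equal to $t$.
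\end{dfn}

\begin{prop}
\label{prop:PQR}
There are homogeneous polynomials $P,Q,R\in\mathbb Q[t_1,\dots,t_4]$, of degrees $2N+1$, $2N$, $2N$ respectively, with the following properties.
\begin{enumerate}
\item[(a)] Under $(t_1,t_2,t_3,t_4)\mapsto(t_3,t_4,t_1,t_2)$, the polynomial $P$ is invariant, while $Q$ and $R$ change sign.
\item[(b)] $P$ is $(N+1)$-bounded, and $Q$ and $R$ are $N$-bounded.
\item[(c)] $Q$ is divisible by $t_2-t_4$, and $R$ is divisible by $t_1-t_3$.
\item[(d)] $P(\mathbf 1)=1$ and $\nabla P(\mathbf 1)=\big(-\tfrac12,\,N+1,\,-\tfrac12,\,N+1\big)$.
\item[(e)] $P^{[4]}+Q^{[4]}=u^{N+1}$, and $P^{[4]}\equiv 2P^{[1]}\equiv-2R^{[1]}\pmod{u^N}$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $P$ in three steps; $Q$ and $R$ appear in the last.

\vspace{2mm}
\emph{\textbf{Step 1:}} Define
$$
P_0:=\begin{cases}
(t_1t_2t_3t_4)^k\big[(k+1)(t_2+t_4)-(k+\tfrac12)(t_1+t_3)\big] & \text{if } N=2k,\\[1mm]
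(t_1t_2t_3t_4)^k\big[(k+\tfrac12)(t_1^{-1}+t_3^{-1})-k(t_2^{-1}+t_4^{-1})\big] & \text{if } N=2k-1.
\end{cases}
$$
In each monomial of $P_0$, every exponent lies between $(N-1)/2$ and $N+1$, and any two exponents sum to $N$ or $N+1$. So $P_0$ is $(N+1)$-bounded. It has the symmetry in (a), and direct differentiation gives (d).

If $N=0$ then $P_0^{[4]}=u$, and we may take $P=P_0$ and $Q=R=0$. Assume from now on that $N\ge1$.

\vspace{2mm}
\emph{\textbf{Step 2:}} We next remove the terms of degree at most $N-2$ from each $P_0^{[i]}$. For an integer $b$ with $(N-1)/2\le b\le N-2$, put $d=2N-2-b$. Let $m$ be a monomial of degree $d$ in $t_1,t_2,t_3$ whose exponents differ by at most one, and set
$$
C_b:=(t_1-t_4)(t_2-t_4)(t_3-t_4)\,t_4^b\,m .
$$
This has degree $2N+1$, and its degree in $t_4$ is $b+3\le N+1$. Because $d\le3(N-1)/2$, any two exponents of $m$ sum to at most $\lceil 2d/3\rceil\le N-1$. Also $C_b$ vanishes when $t_4$ equals another variable. It follows that $C_b$ is $(N+1)$-bounded. Moreover $C_b$ vanishes to order three at $\mathbf 1$, and
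$$
C_b^{[4]}=(1-u)^3u^b,\qquad C_b^{[1]}=C_b^{[2]}=C_b^{[3]}=0 .
$$

Subtracting multiples of the $C_b$ in increasing order of $b$, we make $P_0^{[4]}$ divisible by $u^{N-1}$ without changing the other three restrictions. We do the same for $t_1,t_2,t_3$, and then average over the substitution in (a). The result is a polynomial $P_1$ with the properties required of $P$ in (a), (b) and (d), for which each $P_1^{[i]}$ is a linear combination of $u^{N-1}$, $u^N$ and $u^{N+1}$.

\vspace{2mm}
\emph{\textbf{Step 3:}} By (d), the polynomial $P_1^{[4]}-u^{N+1}$ has a double zero at $u=1$. So there are rational numbers $c_1$ and $c_4$ with
$$
P_1^{[4]}=u^{N+1}+c_4(u-1)^2u^{N-1},\qquad P_1^{[1]}\equiv c_1u^{N-1}\pmod{u^N}.
$$
Consider
$$
\Delta:=(t_1t_4-t_2t_3)\big[(t_1-t_4)(t_1t_4)^{N-1}-(t_3-t_2)(t_2t_3)^{N-1}\big].
$$
The substitution in (a) exchanges the two summands of $\Delta$. The first summand vanishes when $t_1=t_4$, has degree $2\le N+1$ in $t$ when $t_2=t_3=t$, and has degree $N+1$ in $t$ for the other four pairs. Its degree in each variable is at most $N+1$. Hence $\Delta$ is $(N+1)$-bounded. It vanishes to order two at $\mathbf 1$, and
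$$
\Delta^{[1]}=-\Delta^{[4]}=(u-1)^2u^{N-1}.
$$

Put $\kappa:=(c_1+c_4)/3$, and define
\begin{align*}
P&:=P_1+(\kappa-c_1)\Delta,\\
Q&:=-2\kappa\,(t_4-t_2)(t_2t_4)^{N-1}(t_2+t_4-t_1-t_3),\\
R&:=-\kappa\,(t_1-t_3)(t_1t_3)^{N-1}(t_1+t_3-t_2-t_4).
\end{align*}
Properties (a), (c) and (d) are clear, as is (b) for $P$. To check (b) for $Q$, note that $Q$ vanishes when $t_2=t_4$ and has degree at most $1\le N$ in $t$ when $t_1=t_3=t$. For any other pair, $t$ cancels from the last factor, which leaves degree at most $N$. The same argument applies to $R$. Finally,
\begin{align*}
P^{[4]}&=u^{N+1}+2\kappa(u-1)^2u^{N-1}, & Q^{[4]}&=-2\kappa(u-1)^2u^{N-1},\\
P^{[1]}&\equiv\kappa u^{N-1}\pmod{u^N}, & R^{[1]}&=-\kappa(u-1)^2u^{N-1},
\end{align*}
and this gives (e).
\end{proof}

\section{A supertrace that annihilates the ideal}
\label{sec:7}

\subsection{}
We collect the coefficients of $P$, $Q$ and $R$ into a single function $\Omega$ of $\mathbf a=(a_1,a_2,a_3,a_4)\in\mathbb Z_{\ge0}^4$, defined by
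$$
\sum_{\mathbf a}\Omega(\mathbf a)\,\lambda_1^{a_1}\lambda_2^{a_2}\lambda_3^{a_3}\lambda_4^{a_4}=P+\lambda_1\lambda_3\,Q+\lambda_2\lambda_4\,R,\qquad t_i=\lambda_i^2 .
$$
(From here on the $a_i$ denote integers.) If $\Omega(\mathbf a)\ne0$, then the entries of $\mathbf a$ sum to $4n-6$, they are not all odd, and
\begin{equation}
\label{eq:parity}
a_1\equiv a_3,\qquad a_2\equiv a_4\pmod 2 .
\end{equation}
Part (a) of Proposition \ref{prop:PQR} becomes
\begin{equation}
\label{eq:halfturn}
\Omega(a_1,a_2,a_3,a_4)=(-1)^{a_1+a_2}\,\Omega(a_3,a_4,a_1,a_2).
\end{equation}
Part (b) gives two vanishing rules.
\begin{itemize}
\item[(V1)] $\Omega(\mathbf a)=0$ if some $a_i\ge2n$.
\item[(V2)] Fix two entries of $\mathbf a$, and fix the parities and the sum $m$ of the other two. If $m\ge2n-1$, then $\Omega(\mathbf a)$ sums to zero over all such $\mathbf a$.
\end{itemize}
Indeed, the sum in (V2) is either trivially zero or a coefficient of $P$, $Q$ or $R$ after two variables are set equal to $t$. Since $m\ge2N+3$, the exponent of $t$ in question is at least $N+2$ in the case of $P$, and at least $N+1$ in the case of $Q$ or $R$.

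\subsection{}
Let $\ip{\cdot}{\cdot}$ be the alternating form on $Fw+F\zeta$ with $\ip w\zeta=1$. Since this space has dimension two,
\begin{equation}
\label{eq:plucker}
\ip qr\ip ps-\ip pr\ip qs=-\ip pq\ip rs .
\end{equation}

We define a linear functional $\psi$ on $A$. It vanishes on every word that does not have exactly four letters from $\{w,\zeta\}$. For $p,q,r,s\in\{w,\zeta\}$ we set
\begin{multline}
\label{eq:psi}
\psi(\theta^{a_1}p\,\theta^{a_2}q\,\theta^{a_3}r\,\theta^{a_4}s):=\Omega(a_1,a_2,a_3,a_4)\,\ip qr\ip ps\\
+(-1)^{a_4}\,\Omega(a_4,a_1,a_2,a_3)\,\ip pq\ip rs .
\end{multline}
For a word $W$ ending in $w$ or $\zeta$ we set $\psi(W\theta^b):=(-1)^b\psi(\theta^bW)$. Thus $\psi$ is supported on words of the even length $4n-2$. We extend it to a map $\cA\to E$ by $\psi(ea)=e\,\psi(a)$.

\begin{lem}
\label{lem:supertrace}
For homogeneous $f,g\in\cA$ we have $\psi(fg)=(-1)^{|f||g|}\psi(gf)$.
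\end{lem}

\begin{proof}
By the sign rule it is enough to treat $f,g\in A$. For this it is enough to show that moving the first letter of a word to the end changes the sign of $\psi$. For the letter $\theta$ this is part of the definition. For the other letters it amounts to
$$
\psi(\theta^{a_1}p\,\theta^{a_2}q\,\theta^{a_3}r\,\theta^{a_4}s)=(-1)^{a_1+1}\,\psi(\theta^{a_2}q\,\theta^{a_3}r\,\theta^{a_4}s\,\theta^{a_1}p).
$$
By \eqref{eq:psi} the right-hand side is
$$
(-1)^{a_1}\Omega(a_2,a_3,a_4,a_1)\ip pq\ip rs+\Omega(a_1,a_2,a_3,a_4)\ip qr\ip ps,
$$
and by \eqref{eq:halfturn} this equals the left-hand side.
\end{proof}

\subsection{}
We can now prove the property for which $\psi$ was designed.

\begin{prop}
\label{prop:kills}
For every $f\in J$ we have $\psi(f\zeta)=0$.
\end{prop}

\begin{proof}
\emph{\textbf{Step 1:}} We reduce to showing that $\psi(J_0\,\cU)=0$.

For $X=\theta+U$ we have $\theta X^\ell=X^{\ell+1}-UX^\ell$. So $\theta J_0\subseteq J_0+\cU J_0$, and similarly on the right. It follows that $J$ is spanned by products $fgh$ with
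$$
f\in E+\cA\,\cU,\qquad g\in J_0,\qquad h\in E+\cU\cA .
$$
The automorphism $\iota$ that negates odd elements sends $\theta+U$ to $-(\theta-\iota U)$, so it preserves $J_0$. We may therefore take $f,g,h$ homogeneous. Lemma \ref{lem:supertrace} gives $\psi(fgh\zeta)=\pm\psi(g\cdot h\zeta f)$, and $h\zeta f\in\cU$.

\vspace{2mm}
\emph{\textbf{Step 2:}} Let $V_1,\dots,V_k$ each be the product of a homogeneous element of $E$ and a block. Put
$$
T:=\sum_{\pi\in\mathfrak S_{k-1}}\ \sum_{a_1+\dots+a_k=m}\psi\big(\theta^{a_1}V_{\pi(1)}\cdots\theta^{a_{k-1}}V_{\pi(k-1)}\,\theta^{a_k}V_k\big).
$$
On expanding the power, we see that for $V\in\cU$ the value $\psi((\theta+U)^\ell V)$ is a linear combination of such sums with $m+k-1=\ell$. So we must show that $T=0$ in each of two cases:
\begin{itemize}
\item[(i)] $m+k\ge2n+2$;
\item[(ii)] $m+k=2n+1$, and $V_1,\dots,V_{k-1}$ are odd.
\end{itemize}

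Multiplying $V_k$ on the right by an unused generator of $E$ only multiplies $T$ by that generator. We may thus assume that $m+|V_1|+\dots+|V_k|$ is odd. By Lemma \ref{lem:supertrace}, the factors in each term of $T$ can then be rotated cyclically with no change of sign. Hence $T$ is symmetric in all of $V_1,\dots,V_k$. In case (ii) our assumption forces $V_k$ to be odd as well, so the hypotheses are symmetric too.

We may also assume that the blocks contain exactly four letters from $\{w,\zeta\}$ in total. In particular $k\le4$.

\vspace{2mm}
\emph{\textbf{Step 3:}} We dispose of $k=1$, $2$ and $4$.

If $k=1$ then $m\ge2n$, and $T=0$ by (V1). If $k=2$ then $m\ge2n-1$. The signs produced by moving elements of $E$ to the left, and the sign in \eqref{eq:psi}, depend only on the parities of the exponents. So $T=0$ by (V2).

If $k=4$, each block is a single letter, and we may assume $m=4n-6$. An odd number of the $V_i$ are then odd, so three of them have the same parity. By symmetry we take these to be $V_1,V_2,V_3$. After their coefficients in $E$ are moved to the left, the sum over $\pi$ either symmetrizes or antisymmetrizes \eqref{eq:psi} in $p,q,r$. Symmetrization kills both $\ip qr\ip ps$ and $\ip pq\ip rs$ because the form is alternating. Antisymmetrization kills them because the space has dimension two. So $T=0$.

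\vspace{2mm}
\emph{\textbf{Step 4:}} It remains to treat $k=3$. By symmetry we may take
$$
V_1=e_1p,\qquad V_2=e_2q,\qquad V_3=r\theta^{a_4}s\,e_3,
$$
with $p,q,r,s\in\{w,\zeta\}$ and $a_4=4n-6-m$. The factor $e_3$ plays no further part and we omit it.

Suppose $a_4$ is odd. By \eqref{eq:parity}, only terms with $a_2$ odd and $a_1,a_3$ even contribute, so all signs are independent of $a_1,a_2,a_3$. The sums of $\Omega(a_1,a_2,a_3,a_4)$ and of $\Omega(a_4,a_1,a_2,a_3)$ are coefficients of $R^{[4]}$ and $Q^{[1]}$ respectively. Both vanish by Proposition \ref{prop:PQR}(c).

Suppose instead that $a_4=2b$. Only even $a_2$ contribute. Let $A_\pm$ be the coefficient of $u^b$ in $P^{[4]}\pm Q^{[4]}$, and let $B_\pm$ be the coefficient of $u^b$ in $P^{[1]}\pm R^{[1]}$. By \eqref{eq:psi},
\begin{align*}
G_\pm(p,q)&:=\sum_{a_1+a_2+a_3=m}(\pm1)^{a_1}\,\psi(\theta^{a_1}p\,\theta^{a_2}q\,\theta^{a_3}r\,\theta^{a_4}s)\\
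&\phantom{:}=A_\pm\ip qr\ip ps+B_\pm\ip pq\ip rs .
\end{align*}
Move $e_1$ and $e_2$ to the left and use \eqref{eq:plucker}. We find that $T$ is $\pm e_1e_2$ times
$$
\begin{array}{ll}
G_+(p,q)+G_+(q,p)=A_+\big(\ip qr\ip ps+\ip pr\ip qs\big) & \text{if $e_1,e_2$ are even},\\[1mm]
G_+(p,q)-G_+(q,p)=(2B_+-A_+)\ip pq\ip rs & \text{if $e_1,e_2$ are odd},\\[1mm]
G_-(p,q)-G_-(q,p)=(2B_--A_-)\ip pq\ip rs & \text{otherwise}.
\end{array}
$$

In case (ii) we have $m=2n-2$, so $b=N$, and $e_1,e_2$ are even. Then $A_+=0$ by Proposition \ref{prop:PQR}(e). In case (i) we have $m\ge2n-1$, so $b\le N-1$. Write $c$ for the coefficient of $u^b$ in $P^{[1]}$. By Proposition \ref{prop:PQR}(e), the coefficients of $u^b$ in $P^{[4]}$, $Q^{[4]}$ and $R^{[1]}$ are $2c$, $-2c$ and $-c$. Hence $A_+=B_+=0$ and $A_-=4c=2B_-$. In every case $T=0$.
\end{proof}

\section{A proof of Theorem \ref{thm:new}}
\label{sec:8}

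\subsection{}
Put $\eta:=\theta+w\in A$. We first evaluate $\psi$ on the double sum.

\begin{lem}
\label{lem:value}
We have $\psi\big(D_n(\theta^2,\eta^2,\zeta)\,\zeta\big)=2n-2$.
\end{lem}

\begin{proof}
By \eqref{eq:D}, the quantity in question is $\Sigma_1-\Sigma_2$, where
\begin{align*}
\Sigma_1&:=\sum_{i,j=0}^{n-1}\psi\big(\theta^{2i}\,\zeta\,\eta^{2j}\,\theta^{2(n-1-i)}\,\eta^{2(n-1-j)}\,\zeta\big),\\
\Sigma_2&:=\sum_{i,j=0}^{n-1}\psi\big(\theta^{2i}\,\eta^{2j}\,\theta^{2(n-1-i)}\,\zeta\,\eta^{2(n-1-j)}\,\zeta\big).
\end{align*}
We expand $\eta^{2j}$ into words $W_1$ and $\eta^{2(n-1-j)}$ into words $W_2$. Only pairs that contain exactly two letters $w$ between them contribute. For each such pair we will carry out the sum over $i$. From \eqref{eq:psi} and Lemma \ref{lem:supertrace}, for even $a_4$,
\begin{align}
\label{eq:word1}
\psi(\theta^{a_1}w\,\theta^{a_2}w\,\theta^{a_3}\zeta\,\theta^{a_4}\zeta)&=\Omega(\mathbf a),\\
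\label{eq:word2}
\psi(\theta^{a_4}\zeta\,\theta^{a_1}w\,\theta^{a_2}w\,\theta^{a_3}\zeta)&=-\Omega(\mathbf a).
\end{align}

\vspace{2mm}
\emph{\textbf{Step 1:}} For $k\ne l$, let $\rho_{kl}$ be the sum of $\Omega(\mathbf a)$ over all $\mathbf a$ with even entries and $a_k+a_l=2n-2$. Set $t_k=t_l=t$ in $P$, and set the other two variables equal to $1$. Since $P$ is $(N+1)$-bounded and homogeneous of degree $2N+1$, only $t^N$ and $t^{N+1}$ can occur. As $P(\mathbf 1)=1$, the result is $\rho_{kl}t^{N+1}+(1-\rho_{kl})t^N$. Its derivative at $t=1$ is $N+\rho_{kl}$, so Proposition \ref{prop:PQR}(d) gives
\begin{equation}
\label{eq:rho}
\rho_{14}=\rho_{34}=\tfrac12,\qquad \rho_{13}=-1-N=1-n .
\end{equation}

\vspace{2mm}
\emph{\textbf{Step 2:}} The words in $\Sigma_1$ have the form \eqref{eq:word2} with $a_4=2i$. If $W_1$ contains $k-1$ letters $w$, then the factor $\theta^{2(n-1-i)}$ is part of the run $\theta^{a_k}$. Thus $a_k=2(n-1-i)+c$, where $c$ is the number of letters that $W_1$ and $W_2$ contribute to this run. By (V1) we may extend the sum over $i$ to all even $a_4$ with $a_4+a_k=2n-2+c$. By (V2) it then vanishes unless $c=0$. Three cases remain.

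If $k=1$, then $W_1$ is empty and $W_2=w\theta^{a_2}w\theta^{a_3}$ with $a_2+a_3=2n-4$. Here $a_1$ and $a_4$ are even, so by \eqref{eq:parity} all entries are even, and the total contribution is $-\rho_{14}$. If $k=3$, the same reasoning gives $-\rho_{34}$. If $k=2$, then $W_1=\theta^{a_1}w$ and $W_2=w\theta^{a_3}$ with $a_1,a_3$ odd. Up to sign, the sum over $i$ is then a coefficient of $Q(t_1,t,t_3,t)$, which is zero by Proposition \ref{prop:PQR}(c). Hence
$$
\Sigma_1=-\rho_{14}-\rho_{34}=-1 .
$$

\vspace{2mm}
\emph{\textbf{Step 3:}} In $\Sigma_2$, suppose first that $W_1$ contains no $w$. The word then has the form \eqref{eq:word2} with $a_4=2n-2+2j$, so (V1) forces $j=0$. The word does not depend on $i$, and $W_2$ runs over all words of length $2n-2$ with two letters $w$. The total contribution is therefore $-n$ times the coefficient of $u^{N+1}$ in $P^{[4]}+Q^{[4]}$. By Proposition \ref{prop:PQR}(e) it equals $-n$.

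Otherwise write $W_1=\theta^cB\theta^{c'}$ with $B$ a block. The runs on either side of $B$ have lengths $2i+c$ and $2(n-1-i)+c'$. Any other pair of lengths with the same sum and the same parities has an entry at least $2n$. So by (V1) and (V2), the sum over $i$ vanishes unless $c=c'=0$. Since $W_1$ has even length, this leaves $W_1=w\theta^{2j-2}w$ and $W_2=\theta^{2(n-1-j)}$, with $1\le j\le n-1$. By \eqref{eq:word1} these terms contribute $\rho_{13}$ in total. Hence
$$
\Sigma_2=-n+\rho_{13}=1-2n
$$
by \eqref{eq:rho}, and $\Sigma_1-\Sigma_2=2n-2$.
\end{proof}

\subsection{}
We are ready to finish.

\begin{proof}[Proof of Theorem \ref{thm:new}]
Suppose that $H_n$ follows from $s_{2n}$. Choose distinct generators $\alpha_k,\beta_k,\gamma$ of $E$. In $H_n$, substitute the even elements $\alpha_k\theta$ for the first set of variables, $\beta_k\eta$ for the second set, and $\gamma\zeta$ for $z$. We have $(\alpha_k\theta)(\alpha_l\theta)=-\alpha_k\alpha_l\theta^2$, and likewise for $\eta$, and each monomial contains $2n-2$ such pairs. So the value of $H_n$ is
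$$
h=\big((2n-2)!\big)^2\,\alpha_1\cdots\alpha_{2n-2}\,\beta_1\cdots\beta_{2n-2}\,\gamma\;D_n(\theta^2,\eta^2,\zeta).
$$
By our assumption, $h$ is a finite sum of terms $f\,s_{2n}(v_1,\dots,v_{2n})\,g$, with $f,g\in\cA$ and with even $v_i\in\cA_+$.

Let $\delta_1,\dots,\delta_{2n}$ be further generators of $E$. They commute with the $v_i$, so
$$
\delta_1\cdots\delta_{2n}\,s_{2n}(v_1,\dots,v_{2n})=(\delta_1v_1+\dots+\delta_{2n}v_{2n})^{2n}.
$$
The right-hand side lies in $J$ by Proposition \ref{prop:ideal}. Since $\delta_1\cdots\delta_{2n}$ is central, it follows that $\delta_1\cdots\delta_{2n}h\in J$, and Proposition \ref{prop:kills} gives $\psi(\delta_1\cdots\delta_{2n}h\,\zeta)=0$.

By Lemma \ref{lem:value}, however, this value is $(2n-2)\big((2n-2)!\big)^2$ times a product of distinct generators of $E$. This is not zero, and the contradiction proves the theorem.
\end{proof}

\end{document}
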